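# Belt spheres of subcritical contact surgeries are torsion, but need not be nullhomotopic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghiggini, Niederkrüger and Wendl proved that the belt sphere of a subcritical contact surgery is null-bordant in every symplectically aspherical filling, and nullhomotopic if it has dimension at most 4. We prove that its homotopy class always has finite order, with a bound depending only on its dimension. We also show that "finite order" cannot be improved to "zero". In every odd dimension at least 13 there are Stein fillings in which the belt sphere is essential, even for contact connected sums. In the same dimensions, a single subcritical surgery can turn a contact manifold with no aspherical strong filling into a Stein fillable one.

## 1. Introduction

Let $M'$ be a closed contact manifold of dimension $2n-1\ge5$, obtained from a contact manifold $M$ by a contact surgery of index $k$, where $1\le k\le n-1$. The belt sphere $S\subset M'$ has dimension
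$$d=2n-k-1 .$$

In dimension three, Eliashberg [El] proved that every filling of a contact connected sum arises by attaching a 1-handle. Ghiggini, Niederkrüger and Wendl asked whether, in general, every symplectically aspherical filling $W$ of $M'$ arises from a filling of $M$ by attaching a subcritical handle [GNW, Question 1.1]. The basic obstruction is the class $[S]\in\pi_d(W)$, since $S$ bounds a disc in the handle.

### Previous results

**Theorem** ([GNW, Theorem 1.2]). *Let $W$ be a weak filling of $M'$. If $W$ is semipositive, then $S$ is nullhomologous in $W$. If $W$ is symplectically aspherical, then $S$ vanishes in $\Omega^{SO}_d(W)$, and it is nullhomotopic when $d\le4$.*

Whether $S$ is nullhomotopic for $d\ge5$ was left open. The authors considered a failure plausible and noted that it would answer their question negatively [GNW, Remark 1.5]. To my knowledge, their theorem has remained the best general result on $[S]$.

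There are three related lines of work.

- Bowden, Crowley and Stipsicz [BCS] disproved an almost contact analogue of Eliashberg's theorem. This does not settle the question for contact surgeries; see [GNW, Theorem 1.3].
- Barth, Geiges and Zehmisch [BGZ] determined the diffeomorphism type of aspherical fillings of simply connected, subcritically fillable contact manifolds.
- Asplund, Deshmukh and Pieloch [ADP] proved nullhomotopy results in a stable range for nearby Lagrangian cocores.

### New results

Write $\pi_i^s$ for the stable homotopy groups of spheres.

**Theorem A.** *Let $W$ be any symplectically aspherical weak filling of $M'$. Then $[S]\in\pi_d(W)$ has finite order. Every prime factor of this order is less than $d/2$, and the order divides*
$$\prod_{i=1}^{d-3}|\pi_i^s|\ \cdot\prod_{2\le w<d/2}(2^w-2)^{d-2w}.$$

There is no hypothesis on the dimension, fundamental group or Chern classes. For $d\le 4$ there is no prime below $d/2$, so we recover the nullhomotopy statement of [GNW]. Finite order does not follow from null-bordism, as Whitehead products show. It fails without asphericity [GNW, Example 1.8].

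**Theorem B.** *Let $n\ge7$ and $1\le k\le n-1$. If $n\equiv3\pmod4$, assume $k\le n-2$. There is a simply connected subcritical Stein domain $W^{2n}$ whose boundary $M'$ is obtained from a closed contact manifold $M$ by one surgery of index $k$, with the following properties.*

1. *The belt sphere is not nullhomotopic in $W$.*
2. *If $k=1$, the surgery is a contact connected sum.*
3. *If $k\ge2$, the belt sphere is not nullhomotopic in any symplectically aspherical strong filling of $M'$, and $M$ has no Liouville filling.*
4. *If $k\ge3$, then $M$ has no symplectically aspherical strong filling.*

Thus [GNW, Question 1.1] has a negative answer in every dimension $2n-1\ge13$. In case (4), $W$ cannot be obtained from a strong filling of $M$ by any handle attachment at all, since subdomains of $W$ are aspherical.

The simplest example has $n=7$ and $k=5$. There $W\simeq S^4$, and the belt sphere represents the composite of Hopf maps $S^8\to S^7\to S^4$.

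The construction starts from the cone over the Grassmannian $\mathrm{Gr}(2,N)$ with $N$ odd. This cone has a linear map to $\mathbb C^3$ with no critical points away from the vertex. The resulting bundle of Stein domains over $S^5$ is trivial along the boundary but homotopically twisted inside. We use its clutching function to re-embed a neighbourhood of an ordinary belt sphere. The idea of obtaining symplectic fibrations from projective manifolds with small dual variety, such as these Grassmannians, appears in Biran–Jerby [BJ]; see also [CGP].

We do not decide nullhomotopy when $n\le6$ and $d\ge5$, or when $k=n-1$ and $n\equiv3\pmod 4$ with $n\ge7$. For $k=1$ we show that the filling does not split along the given neck, but we do not produce a non-fillable summand.

## 2. Conventions and quoted results

We regard a contact surgery as a Weinstein cobordism with one critical point, called its *trace*. The belt sphere is the boundary of the unstable disc, or *cocore*. Up to isotopy this is equivalent to attaching Weinstein's model handle. A Weinstein homotopy changes the contact boundary only by an isotopy, and every subcritical Weinstein domain deforms to a subcritical Stein domain. See [CE, Chapters 11–13] for these facts.

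Besides classical homotopy theory, we use four results.

**(I) The moduli space of discs** [GNW, Proposition 4.13(b)]. In the situation of Theorem A, there is a compact connected oriented $(d-1)$-manifold $B$ with $\partial B$ homeomorphic to $S^{d-2}$, and a map
$$f:\big(B\times D^2,\ \partial(B\times D^2)\big)\to(W,S)$$
of degree $\pm1$ on the boundary.

**(II) The Goodwillie tower** [Go, Jo]. A simply connected based finite complex $Z$ is the homotopy limit of a natural tower $\cdots\to P_2Z\to P_1Z=\Omega^\infty\Sigma^\infty Z$. The fibre of $P_wZ\to P_{w-1}Z$ is naturally
$$D_wZ=\Omega^\infty\big((\partial_w\wedge Z^{\wedge w})_{h\mathfrak S_w}\big).$$
Here $\partial_w$ is a spectrum with an action of the symmetric group $\mathfrak S_w$. Non-equivariantly it is a finite wedge of spheres $S^{1-w}$.

**(III) Flexibility** [CE, Theorem 14.1]. Consider a subcritical Weinstein cobordism of dimension $2n>4$. Let a Morse homotopy start at its Morse function, be fixed near the boundary, and have no critical points of index greater than $n$. Then it is induced by a Weinstein homotopy starting at the given structure.

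**(IV) Uniqueness of fillings** [BGZ, Theorem 1.5]. If a closed simply connected contact manifold of dimension at least 5 has a subcritical Stein filling, then all its symplectically aspherical strong fillings are diffeomorphic.

We write $\eta$ for any suspension of the Hopf map $S^3\to S^2$. The composites $\eta,\eta^2,\eta^3$ are stably nonzero, of order two.

## 3. Proof of Theorem A

**Step 1: the belt sphere factors through a double suspension.** Take $f$ as in (I), choose $b_0\in\partial B$, and put
$$\Delta=(B\times S^1)\cup(\{b_0\}\times D^2)\subset\partial(B\times D^2).$$
Since $B$ is connected with nonempty boundary, it has the homotopy type of a complex of dimension at most $d-2$. So $\Delta$ has the homotopy type of a complex of dimension at most $d-1$, and $f|_\Delta$ is nullhomotopic in $S$. After a homotopy of maps of pairs, $f$ is constant on $\Delta$.

Then $f$ descends to a map
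$$\bar f:(B\wedge S^2,\ \partial B\wedge S^2)\to(W,S).$$
The collapse $\partial(B\times D^2)\to\partial B\wedge S^2\cong S^d$ has degree $\pm1$. Hence so does $\bar f:\partial B\wedge S^2\to S$.

Set $Z=B\wedge S^2$, which is 2-connected. Let $\beta\in\pi_d(Z)$ be the double suspension of the inclusion $\partial B\to B$. We have shown that $[S]=\pm\bar f_*\beta$, so it suffices to bound the order of $\beta$. Since $B$ is oriented, $\beta$ has zero Hurewicz image.

**Step 2: the stable class.** Let $\beta^s\in\pi_d^s(Z)$ be the stabilization of $\beta$. By the Atiyah–Hirzebruch spectral sequence, the kernel of $\pi_d^s(Z)\to H_d(Z)$ is filtered by subquotients of $\widetilde H_{d-i}(Z;\pi_i^s)$ with $1\le i\le d-3$. Therefore $\prod_{i=1}^{d-3}|\pi_i^s|$ annihilates $\beta^s$.

We claim that no prime $\ell\ge d/2$ divides the order of $\beta^s$. The first $\ell$-torsion in the stable stems is a copy of $\mathbb Z/\ell$ in degree $2\ell-3$. Its generator $\alpha_1$ is detected by the Steenrod operation $\mathcal P^1$; for $\ell=2$ read $\eta$ and $Sq^2$. This proves the claim when $d<2\ell$.

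If $d=2\ell$, only the term $i=d-3$ contributes at $\ell$. So, $\ell$-locally, $\beta^s=z\circ\alpha_1$ for some $z\in\pi_3^s(Z)=H_3(Z)$. If this is nonzero, then $z$ is not divisible by $\ell$, and some $x\in H^3(Z;\mathbb F_\ell)$ is nonzero on $z$. Comparison with the mapping cone of $\alpha_1$ gives $\mathcal P^1x\ne0$ in the mapping cone of $\beta$.

But that cone is the double suspension of $B\cup_{\partial B}D^{d-1}$. Thus $x$ is the double suspension of a class of degree one, on which $\mathcal P^1$ vanishes. This contradiction proves the claim.

**Step 3: the unstable class.** For an integer $t$, let $\psi_t:Z\to Z$ be the smash product of $\mathrm{id}_B$ with a degree $t$ map of $S^2$. Since $\beta$ is a double suspension, $\psi_{t*}\beta=t\beta$.

The spectrum $\partial_w\wedge Z^{\wedge w}$ has no homotopy below degree $2w+1$. Since $\psi_t$ is stably $t$ times the identity, it acts on the homotopy groups of this spectrum by $t^w$. The homotopy orbit spectral sequence filters $\pi_d(D_wZ)$ by subquotients of
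$$H_s\big(\mathfrak S_w;\ \pi_{d-s}(\partial_w\wedge Z^{\wedge w})\big),\qquad 0\le s\le d-2w-1 .$$
So $\pi_d(D_wZ)$ vanishes for $w\ge d/2$, and is otherwise annihilated by $(\psi_{t*}-t^w)^{d-2w}$.

By (II), the product of these operators over $2\le w<d/2$ annihilates the kernel of $\pi_d(Z)\to\pi_d^s(Z)$. Consequently, for all integers $c$ and $t$,
$$c\beta^s=0\quad\Longrightarrow\quad c\prod_{2\le w<d/2}(t^w-t)^{d-2w}\cdot\beta=0 .$$

Taking $t=2$ and using Step 2 gives the stated bound. For a prime $\ell\ge d/2$, take $c$ to be the order of $\beta^s$ and $t$ to be a primitive root modulo $\ell$. Every $w$ in the product satisfies $2\le w<\ell$, so $\ell$ does not divide $t^w-t$. Hence the order of $\beta$ is prime to $\ell$. ∎

## 4. A twisted family of symplectomorphisms

Let $V^{2q}$ be a Weinstein domain whose handles are attached in order of index. Let $(\phi_s)_{s\in S^4}$ be a smooth family of symplectomorphisms of $V$, equal to the identity near $\partial V$. For the cocore $C\cong D^q$ of a $q$-handle, define
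$$\sigma_C:\ S^{q+4}=\partial(C\times D^5)\to V,\qquad
\sigma_C(v,s)=\begin{cases}\phi_s(v),& s\in S^4,\\ v,& v\in\partial C.\end{cases}$$

**Proposition 4.1.** *For every $q\in\{4,8,12,\dots\}$ there are such $V$, $\phi$ and $C$, with $V$ simply connected, and a principal $S^3$-bundle $h:P\to V$ with $P\simeq S^{q+3}$, such that*
$$[\sigma_C]=h\circ\eta\in\pi_{q+4}(V).$$

**Proof.** Write $q=4r$ and $N=2r+3$. Let
$$\mathcal G=\{x\wedge y\ne0\}\subset\Lambda^2\mathbb C^N$$
be the punctured cone over $\mathrm{Gr}(2,N)$. It is a complex manifold of dimension $2N-3=q+3$. Let $Y$ be its intersection with the unit sphere.

**Step 1: a submersion to $\mathbb C^3$.** A linear function on $\Lambda^2\mathbb C^N$ is a skew form $A$. The tangent space of $\mathcal G$ at $x\wedge y$ is $x\wedge\mathbb C^N+y\wedge\mathbb C^N$. So $A|_{\mathcal G}$ is critical at $x\wedge y$ exactly when $x,y\in\ker A$. Since $N$ is odd, this forces $\dim\ker A\ge3$.

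The forms with $\dim\ker A\ge3$ make up a closed algebraic cone of dimension at most
$$\dim\mathrm{Gr}(3,N)+\binom{N-3}2=\binom N2-3 .$$
A generic three-dimensional space of skew forms meets this cone only at zero. A basis of such a space gives a linear map $g$ to $\mathbb C^3$ whose restriction to $\mathcal G$ is a submersion.

**Step 2: a bundle of Stein domains.** Along $g^{-1}(0)$ the radial direction lies in $\ker dg$, so $0$ is a regular value of $g|_Y$. Choose $\varepsilon>0$ such that every point of the ball $D^6=\{|c|\le\varepsilon\}$ is a regular value of $g|_Y$. The manifolds
$$K_c=Y\cap g^{-1}(c),\qquad c\in D^6,$$
with their complex tangencies, form a smooth family of closed contact manifolds. For $c\in S^5=\partial D^6$, the manifold $K_c$ bounds the Stein domain
$$V_c=\{\zeta\in\mathcal G:\ |\zeta|\le1,\ g(\zeta)=c\}.$$
These domains form a smooth bundle over $S^5$. Radial projection gives a homeomorphism
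$$\bigcup_{c\in S^5}V_c\ \cup\bigcup_{c\in D^6}K_c\ =\ \big\{\zeta\in\mathcal G:\max(|\zeta|,|g(\zeta)|/\varepsilon)=1\big\}\ \cong\ Y. \tag{1}$$

Gray stability along the radii of $D^6$ gives contactomorphisms $K_0\to K_c$ depending smoothly on $c$. Enlarge each $V_c$ by a collar in its completion so that all the boundary contact forms become one fixed form on $K_0$. The Liouville collars of all fibres are then identified.

Trivialize the bundle over the two hemispheres $D^5_\pm\subset S^5$, respecting these collars. Apply Moser's argument along the meridians. The Liouville forms are independent of the parameter on the collars, so the Moser vector fields vanish there. We obtain symplectic trivializations with a common fibre $V$. Their transition function is a family $(\phi_s)_{s\in S^4}$ of symplectomorphisms equal to the identity near $\partial V$.

After a Weinstein homotopy, fixed near $\partial V$ up to scaling, the handles of $V$ are attached in order of index. By Moser's argument again, we can conjugate $\phi$ so that it remains symplectic. Now (1) reads
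$$Y\cong(V\times D^5_-)\cup(\partial V\times D^6)\cup(V\times D^5_+), \tag{2}$$
where $(v,s)\in V\times\partial D^5_+$ is glued to $(\phi_s(v),s)\in V\times\partial D^5_-$.

**Step 3: the cells of $Y$.** The union of the first two pieces of (2) is homotopy equivalent to $V$ by projection. Dualizing the handle decomposition builds $V$ from $\partial V$ by cells of dimension at least $q$. The $q$-cells are the cocores $C$ of the $q$-handles. Multiplying these cells by $D^5_+$ gives
$$Y\simeq V\cup\bigcup_C e^{q+5}_C\cup(\text{cells of higher dimension}), \tag{3}$$
where $e_C^{q+5}$ is attached by $\sigma_C$. In particular $V\to Y$ is $(q+4)$-connected.

**Step 4: the attaching maps.** Let $\widetilde Y$ be the Stiefel manifold of unitary 2-frames in $\mathbb C^N$. The map $(x,y)\mapsto x\wedge y$ is a principal $SU(2)$-bundle $\widetilde Y\to Y$.

The standard cell structure of $\widetilde Y$ [Ja] consists of
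$$\Sigma(\mathbb{CP}^{N-1}/\mathbb{CP}^{N-3})=S^{q+3}\cup e^{q+5}$$
and one cell of dimension $2q+8$. For the generator $x\in H^2(\mathbb{CP}^{N-1};\mathbb F_2)$ we have $Sq^2x^{N-2}=x^{N-1}$, because $N$ is odd. So the $(q+5)$-cell is attached by $\eta$. Thus $\widetilde Y$ is $(q+2)$-connected, and
$$\pi_{q+3}(\widetilde Y)=\mathbb Z,\qquad \pi_{q+4}(\widetilde Y)=0 .$$
In particular $Y$ and $V$ are simply connected.

Let $h:P\to V$ be the restriction of this bundle. The map $P\to\widetilde Y$ is $(q+4)$-connected, so $P$ is $(q+2)$-connected with $\pi_{q+3}(P)=\mathbb Z$. Since $V$ has the homotopy type of a complex of dimension at most $q$, the homology of $P$ vanishes above degree $q+3$. Hence $P\simeq S^{q+3}$.

The class $h\circ\eta$ dies in $Y$, because $\pi_{q+4}(\widetilde Y)=0$. It is nonzero in $V$, because the fibre $S^3$ is nullhomotopic in $P$ and so $h_*$ is injective. Conversely, a class in $\pi_{q+4}(V)$ that dies in $Y$ has zero boundary in $\pi_{q+3}(S^3)$, so it lifts to $\pi_{q+4}(P)=\mathbb Z/2$. Therefore
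$$\ker\big(\pi_{q+4}(V)\to\pi_{q+4}(Y)\big)=\{0,\ h\circ\eta\}.$$
By (3), this kernel is generated by the classes $[\sigma_C]$. So one of them equals $h\circ\eta$. ∎

The classifying map $V\to\mathbb{HP}^\infty$ of $P$ is $(q+3)$-connected. It follows that $V\simeq\mathbb{HP}^{q/4}$, with $h$ the quaternionic Hopf map.

**Lemma 4.2.** *Let $i\in\{1,2,3\}$ and $p\ge2$. Then $h\circ\eta^i$ has order two in $\pi_{q+3+i}(V)$. Its Whitehead product with the inclusion $\iota_p:S^p\to V\vee S^p$ is nonzero.*

**Proof.** The first claim holds because $h_*$ is injective.

In $P\vee S^p\simeq S^{q+3}\vee S^p$, naturality of Whitehead products under suspended maps gives
$$[\iota_p,\ \iota_{q+3}\circ\eta^i]=[\iota_p,\iota_{q+3}]\circ\eta^i .$$
This is nonzero by Hilton's theorem [Hi]. It remains to show that $h\vee\mathrm{id}$ is injective on homotopy groups.

This map factors through $Q=P\cup_{S^3}(S^3\times S^p)$, which is an $S^3$-bundle over $V\vee S^p$. The fibre is nullhomotopic in $P$, so $Q\to V\vee S^p$ is injective on homotopy groups. For the same reason, the inclusion $S^3\vee S^p\to P\vee S^p$ extends over $S^3\times S^p$. So $P\vee S^p$ is a retract of $Q$, which finishes the proof. ∎

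## 5. An essential belt sphere

We first note that being a belt sphere is a local property.

**Lemma 5.1.** *Let $S_0\subset M_0'$ be the belt sphere of a contact surgery of index $k$. Let $F$ be a coorientation-preserving contact embedding of a neighbourhood of $S_0$ into a closed contact manifold $M'$ of the same dimension. Then $M'$ is obtained from some closed contact manifold by a surgery of index $k$ with belt sphere $F(S_0)$.*

**Proof.** Let $\Lambda\subset M_0$ be the attaching sphere of the given surgery. The Liouville flow in the trace defines a contactomorphism $\tau:M_0\setminus\Lambda\to M_0'\setminus S_0$. Choose a closed tubular neighbourhood $O_+$ of $S_0$ in the domain of $F$. Then
$$O_-=\Lambda\cup\tau^{-1}(O_+\setminus S_0)$$
is a compact neighbourhood of $\Lambda$.

Remove the interior of $F(O_+)$ from $M'$ and glue in $O_-$, using $F\circ\tau$ near the boundary. This gives a closed contact manifold $M$.

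By pushing $M'_0$ down along the Liouville flow, we may take the original trace to be a thin collar of $M_0$ together with a thin handle attached inside $O_-$. Attach the same handle to a collar of $M$. This replaces $O_-$ by $O_+$, so it produces $M'$ with belt sphere $F(S_0)$. ∎

Fix $n\ge7$. Write $n=q+u$ with $q\in\{4,8,\dots\}$ and $u\in\{3,4,5,6\}$. Define $a$, $j$ and $\kappa$ by the following table.

| $u$ | $a$ | $j=2u-a-1$ | $\kappa=q+a$ |
|---|---|---|---|
| 3 | 1 | 4 | $n-2$ |
| 4 | 3 | 4 | $n-1$ |
| 5 | 4 | 5 | $n-1$ |
| 6 | 5 | 6 | $n-1$ |

Thus $\kappa$ is the largest index allowed in Theorem B. Take $V,\phi,C,h$ from Proposition 4.1, and put
$$\delta=2n-\kappa-1=q+j,\qquad \alpha=h\circ\eta^{\,j-3}\in\pi_\delta(V).$$
By Lemma 4.2, $\alpha$ has order two.

**Proposition 5.2.** *There is a subcritical Weinstein domain $X^{2n}\simeq V$ whose boundary is obtained from a closed contact manifold by a surgery of index $\kappa$, with belt sphere $S_\kappa$ representing $\alpha$ in $X$.*

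**Proof.** **Step 1: an ordinary belt sphere.** Let $U$ be the ball $D^{2u}$ with a Weinstein structure consisting of a 0-handle and a cancelling pair of handles of indices $a-1$ and $a$. Let $D\cong D^{j+1}$ be the cocore of the $a$-handle. Denote the Liouville forms of $V$ and $U$ by $\lambda$ and $\mu$.

Choose a compact domain $V_0\subset\operatorname{int}V$ whose interior contains the supports of all $\phi_s$. Let $X$ be $V\times U$ with its corners rounded away from $V_0\times U$, keeping the boundary transverse to the sum of the Liouville fields.

For every $t>0$, the form $\lambda+t\mu$ has this same Liouville field. It makes $X$ a Weinstein domain with all indices at most $q+a=\kappa<n$. The product of the critical points belonging to $C$ and $D$ has index $\kappa$ and unstable disc $C\times D$. No trajectory runs from it to another critical point, so its handle can be attached last. Its belt sphere $S_0$ is $\partial(C\times D)$ with corners rounded.

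**Step 2: twisting a neighbourhood.** Let $O\subset U$ be an open tubular neighbourhood of $D$. Let $\gamma:O\cap\partial U\to S^4$ be the projection to $\partial D=S^j$, followed by a smooth representative of $\eta^{j-4}$. For $j=4$ this representative is the identity.

Define a diffeomorphism $\Psi$ of $\partial X\cap(V\times O)$ by
$$\Psi(v,x)=(\phi_{\gamma(x)}(v),\,x)\qquad\text{on }V_0\times(O\cap\partial U),$$
and by the identity elsewhere.

The projection of $\Psi|_{S_0}$ to $V$ is homotopic to $\sigma_C$ precomposed with the join of $\mathrm{id}_{\partial C}$ and $\gamma|_{S^j}$. That join is the $q$-fold suspension of $\eta^{j-4}$. Hence $\Psi(S_0)$ represents
$$h\circ\eta\circ\eta^{j-4}=\alpha\quad\text{in }X\simeq V. \tag{4}$$

**Step 3: making the twist contact.** We use a large parameter, as in Thurston's construction of symplectic forms on fibrations. Choose a function $\chi$ on $U$, compactly supported in $O$ and equal to 1 near $D$. On $\partial X$ set
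$$\theta=\chi\cdot\big((\Psi^{-1})^*\lambda-\lambda\big),\qquad
\rho_{s,t}=\lambda+s\theta+t\mu\quad(0\le s\le1).$$
The form $\theta$ is supported in $V_0\times\partial U$, so $\rho_{s,t}$ is contact outside that set. Since each $\phi_{\gamma(x)}$ is symplectic, $d\theta$ restricts to zero on every slice $V_0\times\{x\}$.

On $V_0\times\partial U$, the form $\rho_{s,t}\wedge(d\rho_{s,t})^{n-1}$ is a polynomial in $t$ of degree at most $u$, because $\dim\partial U=2u-1$. The coefficient of $t^u$ is
$$\binom{n-1}{q}\,\mu\wedge(d\mu)^{u-1}\wedge(d\lambda+s\,d\theta)^q
=\binom{n-1}{q}\,\mu\wedge(d\mu)^{u-1}\wedge(d\lambda)^q .$$
The equality holds because $\mu\wedge(d\mu)^{u-1}$ has top degree on $\partial U$, so only restrictions to the slices matter in the last factor. This coefficient is a positive volume form. By compactness, we can fix $t$ so large that $\rho_{s,t}$ is contact for all $s\in[0,1]$.

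Equip $X$ with $\lambda+t\mu$. Gray stability gives a contactomorphism
$$G:(\partial X,\ker\rho_{1,t})\to(\partial X,\ker\rho_{0,t})$$
that is smoothly isotopic to the identity. Where $\chi=1$ we have $\Psi^*\rho_{1,t}=\rho_{0,t}$. So $G\circ\Psi$ is a contact embedding of a neighbourhood of $S_0$ into $\partial X$.

By Lemma 5.1, $S_\kappa=G\Psi(S_0)$ is the belt sphere of a surgery of index $\kappa$ producing $\partial X$. By (4), it represents $\alpha$. ∎

## 6. Lowering the index

Let $1\le k<\kappa$ and put $p=\kappa+1-k$, so that $2\le p\le\kappa$. Attach to $X$ a trivial Weinstein $p$-handle in a Darboux ball. The result is the subcritical Weinstein domain
$$X_p=X\,\natural\,\big(D^*S^p\times D^{2(n-p)}\big)\ \simeq\ V\vee S^p .$$
Since $p<n$, the second summand is diffeomorphic to $S^p\times D^{2n-p}$.

**Proposition 6.1.** *The contact manifold $\partial X_p$ is obtained from a closed contact manifold by a surgery of index $k$, which is a connected sum if $k=1$. There are classes $b\in\pi_p(\partial X_p)$ and $y\in\pi_\delta(\partial X_p)$, mapping to $\iota_p$ and $\alpha$ in $X_p$, with the following property. Every map from $\partial X_p$ to a space that is nullhomotopic on the belt sphere annihilates the Whitehead product $[b,y]$.*

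**Proof.** Let $T$ be the trace of the surgery in Proposition 5.2, so $\partial_+T=\partial X$. Attach the same $p$-handle to $T$. This gives a subcritical Weinstein cobordism $T^+$ with $\partial_+T^+=\partial X_p$. We construct a second handle decomposition of $T^+$.

**Step 1: the new decomposition.** Write the $\kappa$-handle of $T$ as $D^\kappa\times I\times D^\delta$, where $I=[0,1]$. Form a $(\kappa+1)$-manifold $R$ by attaching a $p$-handle to $D^\kappa\times I$ along an unknotted, trivially framed sphere in the interior of $D^\kappa\times\{1\}$. Smoothly,
$$T^+=(\text{collar of }\partial_-T)\ \cup\ (R\times D^\delta),$$
glued along $S^{\kappa-1}\times I\times D^\delta$. The top face of $R$ is
$$L=D^\kappa\,\#\,(S^p\times S^{k-1}).$$
For $k=1$ this means $L=D^\kappa\sqcup S^\kappa$.

Read from the top down, $R$ is $L\times I$ with one handle of index $\kappa+1-p=k$ attached to $L\times\{0\}$. This identification can be chosen to be the identity on the top face, and on the vertical arcs $\{z\}\times I$ for $z\in D^\kappa$ outside a small neighbourhood of the attaching region. Therefore
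$$T^+=T^-\cup H,\qquad T^-=(\text{collar of }\partial_-T)\cup(L\times I\times D^\delta),$$
where $H$ is a $2n$-dimensional $k$-handle. A handle decomposition of $L$ relative to its boundary gives one of $T^-$. So we have a decomposition of $T^+$ whose last handle is $H$.

**Step 2: it is a Weinstein decomposition.** Both decompositions of $T^+$ are thickenings of handle decompositions of $R$ relative to $S^{\kappa-1}\times I$. Join the corresponding Morse functions on $R$ by a generic path and thicken it. This gives a Morse homotopy on $T^+$ with all indices at most $\dim R=\kappa+1\le n$.

By (III), it is induced by a Weinstein homotopy. So, up to isotopy, the belt sphere $S$ of $H$ is the belt sphere of a contact surgery from $M=\partial_+T^-$ to $\partial X_p$. If $k=1$, then $M$ has two components, diffeomorphic to $\partial X$ and $S^\kappa\times S^\delta$, and the surgery is their connected sum.

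**Step 3: the Whitehead product.** The manifold $M$ contains $L\times\partial(I\times D^\delta)=L\times S^\delta$. Let $\Gamma\subset L$ be a $p$-sphere made of a parallel copy of the core of the $p$-handle and a disc in $D^\kappa$. Choose a point $z\in\Gamma\cap D^\kappa$ away from the attaching region. The two axes of $\Gamma\times S^\delta\subset M$ are
$$b=\Gamma\times\{(1,0)\},\qquad y=\{z\}\times\partial(I\times D^\delta).$$
Both avoid the attaching region of $H$, so they also lie in $\partial X_p$. In $X_p$, the suitably oriented sphere $b$ represents $\iota_p$. The sphere $y$ is a parallel copy of $S_\kappa$ in $\partial X$, so it represents $\alpha$.

Suppose a map defined on $\partial X_p$ is nullhomotopic on $S$. The handle $H=D^k\times D^{2n-k}$ meets $\partial X_p$ in $D^k\times S^{2n-k-1}$, so the map extends over $H$. It is then defined on $M\subset\partial X_p\cup H$, and in particular on $\Gamma\times S^\delta$. Hence it annihilates $[b,y]$. ∎

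## 7. Proof of Theorem B

For $k=\kappa$, take $W=X$ with the surgery of Proposition 5.2. For $k<\kappa$, take $W=X_p$ with the surgery of Proposition 6.1. In both cases $W$ is simply connected and deforms to a subcritical Stein domain. Put $M'=\partial W$.

**Parts (1) and (2).** If $k=\kappa$, the belt sphere represents $\alpha\ne0$. If $k<\kappa$ and the belt sphere were nullhomotopic in $W$, Proposition 6.1 would give $[\iota_p,\alpha]=0$ in $V\vee S^p$. This contradicts Lemma 4.2. Part (2) is contained in Proposition 6.1.

**Part (3).** Let $k\ge2$. Then $W$ has the homotopy type of a complex of dimension at most $\kappa-1$, because $q\le\kappa-1$ and $p\le\kappa-1$. The manifold $M'$ is simply connected, being the boundary of a simply connected Weinstein domain of dimension at least 6.

Let $W_1$ be any symplectically aspherical strong filling of $M'$. By (IV), it is diffeomorphic to $W$. Lefschetz duality gives
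$$H_m(W,M')=H_m(W_1,M')=0\qquad\text{for }m\le2n-\kappa=\delta+1 .$$
By the relative Hurewicz theorem, the inclusions $i:M'\to W$ and $i_1:M'\to W_1$ are $(\delta+1)$-connected.

Since $\kappa-1<\delta$, the map $i$ has a homotopy section $s:W\to M'$. Put $e=i_1\circ s$. On $\pi_m$ with $m\le\delta$, the map $e_*$ is an isomorphism and $i_{1*}=e_*i_*$. Both $W$ and $W_1$ are simply connected and have no homology in degrees $\ge\delta$. So $e$ is a homotopy equivalence.

If $k=\kappa$, the belt sphere represents $e_*\alpha\ne0$ in $W_1$. If $2\le k<\kappa$, then
$$i_{1*}[b,y]=[e_*\iota_p,\ e_*\alpha]=e_*[\iota_p,\alpha]\ne0,$$
and Proposition 6.1 shows that the belt sphere is essential in $W_1$.

If $M$ had a Liouville filling, attaching the handle would give a Liouville filling of $M'$ in which the belt sphere bounds the cocore. Liouville fillings are aspherical, so this is impossible.

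**Part (4).** Attaching a handle of index $k\ge3$ induces a surjection on $\pi_2$, so it preserves symplectic asphericity. An aspherical strong filling of $M$ would therefore give one of $M'$ in which the belt sphere is nullhomotopic. This contradicts (3). ∎
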